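\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\spn}{span}

\title{\bf The Artin group of type $F_4$ has no embedding by multitwists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We exhibit a nontrivial element of the Artin group of type $F_4$ that is killed by every homomorphism to a mapping class group sending the standard generators to multitwists. Together with work of Perron--Vannier \cite{PV} and Crisp \cite{crisp}, this decides which Artin groups of finite Weyl groups can be embedded by multitwists.
\end{abstract}

\section{Introduction}

Let $S$ be a connected oriented surface of finite type, and let $\Mod(S)$ be its mapping class group relative to the boundary. A {\it multitwist} is a product of powers of Dehn twists about disjoint curves, with exponents of either sign. We call a homomorphism from an Artin group to $\Mod(S)$ a {\it multitwist representation} if it sends each standard generator to a multitwist.

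For a Coxeter graph of type $ADE$ there is a classical such representation, sending each generator to a single Dehn twist. Perron--Vannier proved that it is injective in types $A_n$ and $D_n$ \cite{PV}. Labru\`ere found graphs for which the analogous map has a kernel \cite{labruere}. Wajnryb proved that the Artin groups of types $E_6$, $E_7$ and $E_8$ have no embedding that sends the generators to Dehn twists \cite{wajnryb}.

Single twists cannot faithfully realize an Artin relation of length greater than three. For other Coxeter graphs one therefore uses multitwists, as in the construction of Crisp--Paris \cite{CP}. This gives embeddings in types $B_n$ and $G_2$. The remaining Weyl type is $F_4$:
\[
A(F_4)=\left\langle s_1,s_2,s_3,s_4\ \middle|\
\begin{array}{c}
s_1s_2s_1=s_2s_1s_2,\quad (s_2s_3)^2=(s_3s_2)^2,\quad s_3s_4s_3=s_4s_3s_4,\\
{[s_1,s_3]=[s_1,s_4]=[s_2,s_4]=1}
\end{array}\right\rangle .
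\]
To our knowledge this case has not been decided. Define words
\[
\Delta=(s_2s_3s_4)^3,\qquad t=\Delta s_1\Delta^{-1},\qquad r=(s_1ts_1)(ts_1t)^{-1},
\]
and let $r'$ be obtained from $r$ by replacing each $s_j$ with $s_{5-j}$.

\begin{maintheorem}
The commutator $[r,r']$ is nontrivial in $A(F_4)$, and it lies in the kernel of every multitwist representation of $A(F_4)$ on every surface.
\end{maintheorem}

\paragraph{Application to spherical Artin groups.}
Crisp showed that folding gives injections
\[
A(B_n)\to A(A_{2n-1}),\quad A(I_2(m))\to A(A_{m-1}),\quad A(H_3)\to A(D_6),\quad A(F_4)\to A(E_6),
\]
each of which takes a generator to a product of commuting generators \cite{crisp}. A product of commuting multitwists is a multitwist. The first three injections can thus be composed with the embeddings of Perron--Vannier, and the last transfers the Main Theorem to $E_6$. Standard parabolic subgroups are Artin groups on the corresponding subgraphs \cite{lek}, so we obtain the following.

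\begin{corollary}
An irreducible spherical Artin group of type other than $H_4$ has a faithful multitwist representation if and only if its type is $A_n$, $B_n$, $D_n$, $H_3$ or $I_2(m)$. No Artin group whose Coxeter graph contains $F_4$ or $E_6$ as a full subgraph has one.
\end{corollary}

\paragraph{Strategy of proof.}
We first classify the multitwist representations of $A(F_4)$. A theorem of de Pool \cite{depool} handles the two relations of length three. The difficulty is the relation of length four, where intersections created by twists of opposite signs could cancel. The curves of $s_1$ and $s_4$ are dual to those of $s_2$ and $s_3$, and we use them to compute intersection numbers exactly. It turns out that the only configuration in which all four generators interact is the tree $E_6$, folded in one of two ways.

In each folding we then find two curves that meet once, although the corresponding elements of the Artin group do not satisfy the braid relation. The idea of locating a kernel through such a hidden relation in the $E_6$ configuration is Wajnryb's \cite{wajnryb}, and we claim no novelty for it as a statement about $E_6$. What we need is a relation that lies in the subgroup $A(F_4)$.

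\paragraph{Remaining questions.}
We do not decide type $H_4$. Nor do we decide the broader question of whether $A(F_4)$ or $A(E_6)$ embeds in a mapping class group when the images of the generators are unrestricted.

\paragraph{Outline of the paper.}
Section~\ref{s:facts} collects the facts about multitwists that we use, and Section~\ref{s:class} contains the classification. We show that $[r,r']$ is always killed in Section~\ref{s:relation}, and that it is nontrivial in Section~\ref{s:burau}. Section~\ref{s:example} gives two examples.

\section{Multitwists and intersection numbers}\label{s:facts}

A {\it curve} is an isotopy class of simple closed curves that bound neither a disk nor a once-punctured disk. We write $T_b$ for the twist about $b$, and $\iota$ for geometric intersection number. Two curves {\it meet} if $\iota>0$ and are {\it disjoint} otherwise.

Let $M=\prod_b T_b^{n_b}$ be a multitwist, with distinct curves $b$ and all $n_b\ne0$. The curves and exponents are determined by $M$ \cite[Lemma 3.17]{FM}. Let $x$ and $y$ be curves. If all the $n_b$ have the same sign, then \cite[Proposition 3.4]{FM}
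\begin{equation}\label{e:same}
\Big|\,\iota(Mx,y)-\sum_b |n_b|\,\iota(x,b)\,\iota(b,y)\Big|\le\iota(x,y).
\end{equation}
For arbitrary signs we have Ivanov's inequality \cite[Lemma 4.2]{ivanov}
\begin{equation}\label{e:ivanov}
\iota(Mx,y)\ge\sum_b(|n_b|-2)\,\iota(x,b)\,\iota(b,y)-\iota(x,y).
\end{equation}

Applying \eqref{e:ivanov} to $M^3$ with $y=x$ shows that $M$ fixes $x$ only if $x$ is disjoint from the curves of $M$. A mapping class commuting with $M$ permutes these curves and preserves their exponents. Hence two multitwists commute if and only if their curves are disjoint.

We will use the following special case of \eqref{e:same} several times:
\begin{equation}\label{e:dual}
\iota(a,b)=1\ \text{ and }\ \iota(x,a)=0\quad\Longrightarrow\quad\iota(x,T_b^{\pm1}a)=\iota(x,b).
\end{equation}

\begin{theorem}[de Pool \cite{depool}]\label{t:depool}
If two multitwists satisfy $MM'M=M'MM'$, then they can be written as
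\[
M=T_{a_1}^{\epsilon_1}\cdots T_{a_k}^{\epsilon_k}P,\qquad M'=T_{b_1}^{\epsilon_1}\cdots T_{b_k}^{\epsilon_k}P,
\]
where $\epsilon_j=\pm1$, $\iota(a_j,b_l)=\delta_{jl}$, and $P$ is a multitwist whose curves are disjoint from all the $a_j$ and $b_j$.
\end{theorem}

\section{Multitwist representations of $A(F_4)$}\label{s:class}

Fix a multitwist representation $s_j\mapsto M_j$ of $A(F_4)$. By Theorem~\ref{t:depool} there are finite sets of curves $\mathcal B$ and $\mathcal C$ such that
\[
M_1=P\prod_{b\in\mathcal B}T_{a_b}^{\epsilon_b},\qquad
M_2=P\prod_{b\in\mathcal B}T_{b}^{\epsilon_b},\qquad
M_3=Q\prod_{c\in\mathcal C}T_{c}^{\epsilon_c},\qquad
M_4=Q\prod_{c\in\mathcal C}T_{d_c}^{\epsilon_c},
\]
with all $\epsilon$ equal to $\pm1$. The curves of $P$ belong to both $M_1$ and $M_2$, and $M_1$ commutes with $M_3$ and $M_4$. So these curves are disjoint from all the others. The same holds for $Q$.

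Every defining relator has exponent sum zero in $\{s_1,s_2\}$ and in $\{s_3,s_4\}$, and so does $[r,r']$. Deleting $P$ and $Q$ therefore gives another multitwist representation with the same value on $[r,r']$. From now on we assume $P=Q=1$.

The commutation relations now give the following picture. Among all the curves of $M_1,\dots,M_4$, the curve $a_b$ meets only $b$, the curve $d_c$ meets only $c$, and these intersection numbers are $1$. It remains to understand how $\mathcal B$ meets $\mathcal C$.

Since $M_2M_3M_2$ commutes with $M_3$, it induces a permutation $c\mapsto c^*$ of $\mathcal C$ with $\epsilon_{c^*}=\epsilon_c$. We rewrite its definition as
\begin{equation}\label{e:star}
M_3M_2\,c=M_2^{-1}c^*.
\end{equation}

\begin{lemma}\label{l:star}
Let $c\in\mathcal C$.
\begin{enumerate}
\item For each $b\in\mathcal B$ we have $\iota(c,b)=\iota(c^*,b)$.
\item For $e\in\mathcal C\setminus\{c\}$, the number $\iota(M_2c,e)$ is $1$ if $e=c^*$ and is $0$ otherwise.
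\item We have $c^{**}=c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), intersect both sides of \eqref{e:star} with $a_b$. Since $M_3$ fixes $a_b$, the left side gives
\[
\iota(M_2c,a_b)=\iota(c,T_b^{-\epsilon_b}a_b)=\iota(c,b)
\]
by \eqref{e:dual}. The right side gives $\iota(c^*,T_b^{\epsilon_b}a_b)=\iota(c^*,b)$.

For (2), intersect both sides with $d_e$. The map $M_2$ fixes $d_e$, so $M_2c$ is disjoint from $d_e$. By \eqref{e:dual} the left side gives
\[
\iota(M_2c,T_e^{-\epsilon_e}d_e)=\iota(M_2c,e).
\]
The right side gives $\iota(c^*,d_e)$, which has the stated value.

For (3), we may assume $c^*\neq c$. The action of $M_2$ on $H_1(S;\mathbb Z/2)$ shows that
\[
\iota(M_2c,e)\equiv\sum_{b\in\mathcal B}\iota(c,b)\,\iota(b,e)\pmod 2 .
\]
The right side is symmetric in $c$ and $e$. Since $\iota(M_2c,c^*)=1$, the number $\iota(M_2c^*,c)$ is odd. Part (2), applied to $c^*$, gives $c=c^{**}$.
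\end{proof}

Part (2) says that $M_2c$ misses most of $\mathcal C$. The next lemma shows that this is not caused by cancellation between twists of opposite signs.

\begin{lemma}\label{l:nocancel}
If $c,e\in\mathcal C$ and $e\notin\{c,c^*\}$, then no curve of $\mathcal B$ meets both $c$ and $e$.
\end{lemma}

\begin{proof}
Let $H$ be the group generated by the twists about $c$, $c^*$, $M_2c$ and $M_2c^*$. By Lemma~\ref{l:star} these curves are disjoint from $e$, so $H$ fixes $e$.

We claim that $M_2HM_2^{-1}\subseteq H$. By \eqref{e:star},
\[
M_2^2c=(M_2M_3^{-1}M_2^{-1})\,c^*=\Big(\prod_{f\in\mathcal C}T_{M_2f}^{-\epsilon_f}\Big)c^*.
\]
The factors in this product commute. By Lemma~\ref{l:star}, those with $f\notin\{c,c^*\}$ fix $c^*$, and the others lie in $H$. Thus $M_2^2c=hc^*$ for some $h\in H$, and the twist about $M_2^2c$ is $hT_{c^*}h^{-1}\in H$. The same argument applies with $c$ and $c^*$ exchanged, which proves the claim.

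It follows that the twist about $M_2^3c$ lies in $H$ and fixes $e$, so $\iota(M_2^3c,e)=0$. Inequality \eqref{e:ivanov} for $M_2^3$ now gives $\sum_b\iota(c,b)\iota(b,e)\le0$.
\end{proof}

The presentation of $A(F_4)$ is symmetric under $s_j\leftrightarrow s_{5-j}$. Hence there is also an involution $b\mapsto b^*$ of $\mathcal B$ with the corresponding properties. Form a graph whose vertices are the curves of $M_1,\dots,M_4$, joining two curves when they meet.

\begin{proposition}\label{p:class}
In each component of this graph all exponents are equal and all nonzero intersection numbers are $1$. Each component is one of the following:
\begin{enumerate}
\item[(i)] a pair $\{a_b,b\}$;
\item[(ii)] a pair $\{c,d_c\}$;
\item[(iii)] a chain $d_c,c,b,c^*,d_{c^*}$, together with the curve $a_b$ meeting $b$;
\item[(iv)] a chain $a_b,b,c,b^*,a_{b^*}$, together with the curve $d_c$ meeting $c$.
\end{enumerate}
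\end{proposition}

\begin{proof}
A component not of type (i) or (ii) contains curves $b\in\mathcal B$ and $c\in\mathcal C$ that meet. By Lemmas~\ref{l:star} and~\ref{l:nocancel}, its curves in $\mathcal C$ are exactly $c$ and $c^*$, and its curves in $\mathcal B$ are exactly $b$ and $b^*$. Put $\epsilon=\epsilon_b=\epsilon_{b^*}$ and $\eta=\epsilon_c=\epsilon_{c^*}$. On this component each of $M_2$ and $M_3$ has exponents of a single sign, so \eqref{e:same} applies. We normalize the algebraic intersection form so that $T_y$ acts on $H_1(S;\mathbb Z)$ by $x\mapsto x+\langle y,x\rangle y$.

Suppose that $c^*\ne c$. Lemma~\ref{l:star} and \eqref{e:same} give
\[
1=\iota(M_2c,c^*)=\sum_{b'\in\mathcal B}\iota(c,b')^2 .
\]
So $b$ is the only curve of $\mathcal B$ meeting $c$ or $c^*$, and it meets each of them once. The component is as in (iii). To compare the signs, orient the curves so that $\langle b,c\rangle=\langle b,c^*\rangle=1$. Then
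\[
[M_3M_2c]=(1-\epsilon\eta)[c]+\epsilon[b]-\epsilon\eta[c^*].
\]
By \eqref{e:star} this curve is disjoint from $d_c$, and therefore $\epsilon=\eta$. Symmetrically, if $b^*\ne b$ then the component is as in (iv), with equal signs.

It remains to exclude the case $b^*=b$, $c^*=c$. Put $m=\iota(b,c)>0$. We have $\iota(M_2c,c)=m^2$ and $\iota(M_2^{\pm1}c,b)=m$. Hence \eqref{e:star} and \eqref{e:same} give
\[
m=\iota(T_c^{\eta}M_2c,b)\ge m^3-m,
\]
so $m=1$. With $\langle b,c\rangle=1$, equation \eqref{e:star} becomes
\[
(1-\epsilon\eta)[c]+\epsilon[b]=\pm([c]-\epsilon[b]).
\]
Pairing with $d_c$ gives $1-\epsilon\eta=\pm1$, which is impossible because $1-\epsilon\eta$ is even.
\end{proof}

\section{A braid relation in the folded configuration}\label{s:relation}

\begin{lemma}\label{l:once}
Let $d,c,b,c^*,d^*$ be a chain of curves, and let $a$ be a curve that meets $b$ once and is disjoint from the other four. For $\epsilon=\pm1$ put
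\[
F=(T_b^{\epsilon}\,T_c^{\epsilon}T_{c^*}^{\epsilon}\,T_d^{\epsilon}T_{d^*}^{\epsilon})^3 .
\]
Then $\iota(a,Fa)=1$.
\end{lemma}

\begin{proof}
A regular neighborhood $N$ of the chain is a double cover of the unit disk branched over six points. We place these points symmetrically about $0$ in the real interval $(-\frac12,\frac12)$. The five curves cover the five segments between consecutive branch points, and their twists are the lifts of the standard braid generators $\sigma_1,\dots,\sigma_5$ \cite[Section 9.4]{FM}.

The positive word $(\sigma_3\sigma_2\sigma_4\sigma_1\sigma_5)^3$ has length $15=\binom62$, and its permutation reverses the order of the six points. It is therefore the half twist. Taking mirror images if $\epsilon=-1$, we see that $F$ is represented by the lift $\tilde h$, equal to the identity on $\partial N$ and outside $N$, of a map
\[
h(z)=z\,e^{\pm\pi i\chi(|z|)} .
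\]
Here $\chi=1$ on $[0,\frac12]$, and $\chi$ decreases strictly to $0$ on $[\frac12,1]$.

Let $L$ be the vertical diameter. Its two lifts are transversals to the two arcs into which $c$ and $c^*$ cut $b$. We may therefore assume that $a\cap N$ is one of these lifts, which we call $\ell$.

The arc $h(L)$ starts at $-i$, spirals half a turn to $i/2$, follows $L$ down to $-i/2$, and spirals half a turn to $i$. The first spiral and the segment of $L$ from $-i$ to $i/2$ together enclose three branch points. Since three is odd, the middle portion of $\tilde h(\ell)$ lies on the lift of $L$ other than $\ell$. Thus $\tilde h(\ell)$ meets $\ell$ only at its two endpoints.

At $-i$ the arc $h(L)$ leaves $L$ on one side, and at $i$ it returns from the other side. Hence the closed curve $(a\setminus\ell)\cup\tilde h(\ell)$ can be perturbed to cross $a$ transversely in exactly one point.
\end{proof}

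\begin{proposition}\label{p:killed}
Every multitwist representation of $A(F_4)$ kills $[r,r']$.
\end{proposition}

\begin{proof}
Twists from different components of the graph in Proposition~\ref{p:class} commute. So we may evaluate the word $[r,r']$ on one component at a time, and it suffices to see that $r$ or $r'$ is trivial there.

On a component of type (ii), the letter $s_1$ evaluates to the identity, and hence so do $t$ and $r$. On a component of type (iii), the words $s_1$ and $t$ evaluate to $T_a^{\epsilon}$ and $T_{Fa}^{\epsilon}$, in the notation of Lemma~\ref{l:once}. These satisfy the braid relation because $\iota(a,Fa)=1$, so again $r$ is trivial. By symmetry, $r'$ is trivial on components of types (i) and (iv).
\end{proof}

\section{Nontriviality in the Artin group}\label{s:burau}

We use the generalized Burau representation (compare Squier \cite{squier}) at a real parameter $q>1$. Put $x=q+q^{-1}$. Give $V=\mathbb R^4$, with basis $e_1,\dots,e_4$, the symmetric form with Gram matrix
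\[
\begin{pmatrix}x&-1&0&0\\-1&x&-\sqrt2&0\\0&-\sqrt2&x&-1\\0&0&-1&x\end{pmatrix}.
\]
This form is positive definite, since it is so for $x=2$ and we have $x>2$. Set $E_jv=(v,e_j)e_j$ and $\rho(s_j)=1-qE_j$.

Suppose that two operators satisfy $E^2=xE$, $E'^2=xE'$, $EE'E=\kappa E$ and $E'EE'=\kappa E'$. For $u=1-qE$ and $u'=1-qE'$, expanding the products gives
\begin{equation}\label{e:defect}
uu'u-u'uu'=q^3(1-\kappa)(E-E').
\end{equation}
With $\kappa=1$ this verifies the two relations of length three. On $\spn(e_2,e_3)$ the product $\rho(s_2)\rho(s_3)$ has trace $2-2qx+2q^2=0$, so its square is scalar there. Both factors are the identity on the orthogonal complement, so the relation of length four holds. The commutation relations are clear. Thus $\rho$ is a representation of $A(F_4)$.

\begin{lemma}\label{l:rank}
The operator $\rho(r)-1$ has kernel $\spn(e_3,e_4)$ and image $\spn(e_3,e_4)^\perp$.
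\end{lemma}

\begin{proof}
Let $W=\spn(e_2,e_3,e_4)$. The operator $D=\rho(\Delta)$ preserves $W$ and is the identity on $W^\perp$. The element $\Delta$ is the standard generator of the center of the subgroup $\langle s_2,s_3,s_4\rangle$ of type $B_3$ \cite{BS}. So $D$ commutes with $E_2$, $E_3$ and $E_4$, which forces $D|_W$ to be a real scalar. Its determinant is $(-q^2)^9$, so the scalar is $-q^6$. In particular $D$ is self-adjoint.

Write $e_1=p+p^\perp$ with $p\in W$ and $p^\perp\in W^\perp$. Both summands are nonzero. Inverting the Gram matrix of $W$ gives
\[
(p,p)=\frac{x^2-1}{x^3-3x}=\frac{q^2+1+q^{-2}}{q^3+q^{-3}} .
\]
Consequently
\[
(De_1,e_1)=x-(1+q^6)(p,p)=q^{-1}-q^3-q^5,\qquad (D^{-1}e_1,e_1)=q-q^{-3}-q^{-5}.
\]
The operators $E=E_1$ and $E'=DE_1D^{-1}$ satisfy the hypotheses of \eqref{e:defect}, with $\kappa$ equal to the product of these two numbers. Since $q>1$,
\begin{equation}\label{e:kappa}
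1-\kappa=(q^6+q^{-6}-2)+(q^4+q^{-4}-q^2-q^{-2})>0 .
\end{equation}
By \eqref{e:defect},
\[
\rho(r)-1=q^3(1-\kappa)(E-E')\,\rho(ts_1t)^{-1},
\qquad (E-E')v=(v,e_1)e_1-(v,D^{-1}e_1)De_1 .
\]
Each of the pairs $\{e_1,De_1\}$ and $\{e_1,D^{-1}e_1\}$ is a basis of $\spn(p,p^\perp)$. This plane is $\spn(e_3,e_4)^\perp$, because $e_1$ and $p^\perp$ are orthogonal to $e_3$ and $e_4$. So $\rho(r)-1$ has rank two and has the stated image. Both $\rho(s_1)$ and $\rho(t)$ fix $e_3$ and $e_4$, which identifies the kernel.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition~\ref{p:killed}, it remains to show that $r$ and $r'$ do not commute. Put $U=\spn(e_3,e_4)$ and $U'=\spn(e_1,e_2)$. By Lemma~\ref{l:rank} and symmetry, $\rho(r')-1$ has kernel $U'$ and image $U'^\perp$.

Suppose that $r$ and $r'$ commute. Then $\rho(r')$ preserves the image $U^\perp$ of $\rho(r)-1$, and hence
\[
(\rho(r')-1)\,U^\perp\subseteq U^\perp\cap U'^\perp=0 .
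\]
Thus $U^\perp\subseteq U'$, and equality holds by dimension. This contradicts $(e_2,e_3)=-\sqrt2$.
\end{proof}

\section{Two examples}\label{s:example}

Our first example shows that the outer generators are needed in Proposition~\ref{p:class}. If $\iota(b,c)=1$, then $T_b^2$ and $T_c$ satisfy the Artin relation of length four. This pair is not on our list, so it cannot be completed to a multitwist representation of $A(F_4)$.

Our second example shows why the Main Theorem uses a commutator rather than $r$ alone. Let $\iota(a,b)=1$, and send $s_1,s_2,s_3,s_4$ to $T_a,T_b,1,1$. Then $t$ maps to the twist about $T_b^3a$, a curve that meets $a$ three times. By Theorem~\ref{t:depool} the images of $s_1$ and $t$ do not satisfy the braid relation, so $r$ survives. In this representation it is $r'$ that is killed.

\begin{thebibliography}{99}
\bibitem{BS} E. Brieskorn and K. Saito, Artin-Gruppen und Coxeter-Gruppen, {\it Invent. Math.} 17 (1972), 245--271.
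\bibitem{crisp} J. Crisp, Injective maps between Artin groups, in {\it Geometric Group Theory Down Under}, de Gruyter, 1999, 119--137.
\bibitem{CP} J. Crisp and L. Paris, The solution to a conjecture of Tits on the subgroup generated by the squares of the generators of an Artin group, {\it Invent. Math.} 145 (2001), 19--36.
\bibitem{depool} R. de Pool, Braided multitwists, arXiv, 2023.
\bibitem{FM} B. Farb and D. Margalit, {\it A Primer on Mapping Class Groups}, Princeton University Press, 2012.
\bibitem{ivanov} N. V. Ivanov, {\it Subgroups of Teichm\"uller Modular Groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.
\bibitem{labruere} C. Labru\`ere, Generalized braid groups and mapping class groups, {\it J. Knot Theory Ramifications} 6 (1997), 715--726.
\bibitem{lek} H. van der Lek, {\it The homotopy type of complex hyperplane complements}, Ph.D. thesis, Nijmegen, 1983.
\bibitem{PV} B. Perron and J.-P. Vannier, Groupe de monodromie g\'eom\'etrique des singularit\'es simples, {\it Math. Ann.} 306 (1996), 231--245.
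\bibitem{squier} C. C. Squier, Matrix representations of Artin groups, {\it Proc. Amer. Math. Soc.} 103 (1988), 49--53.
\bibitem{wajnryb} B. Wajnryb, Artin groups and geometric monodromy, {\it Invent. Math.} 138 (1999), 563--571.
\end{thebibliography}

\end{document}
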